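\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\B{\mathbb{B}}
\newcommand\mcaA{\mathcal{A}}
\newcommand\mcaH{\mathcal{H}}
\newcommand\jb[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[Discrete bi-Laplace operators without threshold expansions]{Decay estimates for discrete bi-Laplace operators on $\Z$ without threshold expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=\Delta^2+V$ on $\ell^2(\Z)$, with $V$ real and $|V(n)|\lesssim\jb{n}^{-\beta}$. Huang and Yao proved that
$$\|e^{-itH}P_{ac}(H)\|_{\ell^1\to\ell^\infty}\lesssim|t|^{-\frac14},\qquad t\neq0,$$
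and that the discrete beam flow decays like $|t|^{-1/3}$. They assume that $H$ has no eigenvalue in $(0,16)$ and that $\beta>15$, $19$ or $27$, according to the type of the threshold $0$.

We give a short proof of both estimates which needs only $\beta>15$ and no spectral assumption. We compare $H$ with the bi-Laplacian on two decoupled half-lines, whose resolvent is regular at both thresholds. The generalized eigenfunctions of $H$ then have at worst poles, and Bessel's inequality excludes these. Resonances are never classified, and no coefficient of a resolvent expansion is computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $(\Delta\phi)(n)=\phi(n+1)+\phi(n-1)-2\phi(n)$ be the Laplacian on $\Z$. The group $e^{it\Delta}$ decays from $\ell^1$ to $\ell^\infty$ at the rate $|t|^{-1/3}$ \cite{SK05}. This estimate was extended to $-\Delta+V$ in \cite{PS08,CT09,EKT15}. In particular, Egorova, Kopylova and Teschl \cite{EKT15} showed by means of Jost solutions that a finite first moment of $V$ is enough, whether or not the thresholds are resonant.

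This paper concerns the fourth-order operator
$$H=\Delta^2+V,\qquad V\ \text{real},\qquad |V(n)|\lesssim\jb{n}^{-\beta},\qquad\jb{n}=(1+n^2)^{\frac12},$$
and the associated Schr\"odinger and beam equations
$$i\partial_tu=Hu,\qquad\qquad\partial_t^2v+Hv=0,\qquad(t,n)\in\R\times\Z.$$
Their solutions are expressed through $e^{-itH}$, $\cos(t\sqrt H)$ and $\sin(t\sqrt H)/\sqrt H$. Bound states do not disperse, so we compose these operators with the projection $P_{ac}(H)$ onto the absolutely continuous subspace. By Weyl's theorem the essential spectrum of $H$ is $[0,16]$. Hence $\sqrt H$ is well defined and nonnegative on that subspace.

The decay of these flows was established by Huang and Yao, first for regular thresholds \cite{HY25a} and then for all threshold types \cite{HY25}. The operator $d^4/dx^4+V$ on the line had been treated in \cite{SWY22}. The proof in \cite{HY25} derives a limiting absorption principle from Mourre theory, distinguishes three cases at each of the thresholds $0$ and $16$, and expands the resolvent in each case by the iterated inversion of Jensen and Nenciu \cite{JN01}. The terms of the expansions are then estimated with the help of cancellation properties of a chain of projections. The later work \cite{HY25b} on wave operators relies on the same expansions. Our purpose is to show that the decay estimates can be proved without them, by one argument that covers every energy in $[0,16]$.

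\subsection{Main results}
We prove the following theorem.

\begin{theorem}\label{main}
Let $H=\Delta^2+V$, where $V$ is real-valued and $|V(n)|\lesssim\jb{n}^{-\beta}$ for some $\beta>15$. Then for all $t\neq0$,
\begin{equation}\label{decay1}
\|e^{-itH}P_{ac}(H)\|_{\ell^1\to\ell^\infty}\lesssim|t|^{-\frac14}
\end{equation}
and
\begin{equation}\label{decay2}
\|\cos(t\sqrt H)P_{ac}(H)\|_{\ell^1\to\ell^\infty}+\Big\|\frac{\sin(t\sqrt H)}{t\sqrt H}P_{ac}(H)\Big\|_{\ell^1\to\ell^\infty}\lesssim|t|^{-\frac13}.
\end{equation}
\end{theorem}

\begin{remark}
(i) The main theorem of \cite{HY25} asserts \eqref{decay1} and \eqref{decay2} when $H$ has no eigenvalue in $(0,16)$ and $\beta>15$, $19$ or $27$, according as $0$ is a regular point, a resonance of the first kind or a resonance of the second kind. All three cases are contained in Theorem \ref{main}.

(ii) Embedded eigenvalues do occur. Let $3-2\sqrt2<r<1$, $\phi(n)=r^{|n|}$ and $\lambda_0=(r+r^{-1}-2)^2\in(0,16)$. The potential $V=\lambda_0-(\Delta^2\phi)/\phi$ vanishes for $|n|\geq2$, and $H\phi=\lambda_0\phi$.

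(iii) We do not claim that the exponent $15$ is optimal. Nor does our method recover the explicit expansions and the characterization of resonances in \cite{HY25}, which are of independent interest.
\end{remark}

\subsection{The idea of proof}
We write $e_\xi(n)=e^{in\xi}$ for the plane waves and
$$\lambda(\theta)=(2-2\cos\theta)^2=16\sin^4\tfrac\theta2$$
for the symbol of $\Delta^2$. The kernel of an operator $K$ is $K(n,m)=\jb{K\delta_m,\delta_n}$, where $\jb{f,g}=\sum_n f(n)\overline{g(n)}$.

The amplitudes in our oscillatory integrals are measured as follows. For a function $u$ on $[0,\pi]$, let
$$\|u\|_{\mcaA}=\inf\sum_j\big(\|u_j\|_{L^\infty}+\|u_j'\|_{L^1}\big).$$
The infimum is over all finite or countable representations $u(\theta)=\sum_je^{ik_j\theta}u_j(\theta)$ with $k_j\in\Z$ and $u_j\in C^1([0,\pi])$. Directly from the definition, $\|\cdot\|_{\mcaA}$ is countably subadditive and
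\begin{equation}\label{algebra}
\begin{gathered}
\|u\|_{L^\infty}\leq\|u\|_{\mcaA}\lesssim\|u\|_{C^1},\qquad\|uv\|_{\mcaA}\leq\|u\|_{\mcaA}\|v\|_{\mcaA},\\
\|\bar u\|_{\mcaA}=\|u\|_{\mcaA},\qquad\|e^{ik\theta}\|_{\mcaA}\leq1\quad(k\in\Z).
\end{gathered}
\end{equation}
Theorem \ref{main} follows from the van der Corput lemma and the next result, which says that the generalized eigenfunctions of $H$ are as good as plane waves in this norm.

\begin{theorem}\label{eigen}
Under the assumptions of Theorem \ref{main}, there are functions $\psi_\pm(\theta,n)$ on $[0,\pi]\times\Z$ with the following properties.
\begin{itemize}
\item[\rm(i)] For every bounded Borel function $\varphi$ and all $n,m\in\Z$,
\begin{equation}\label{expansion}
\big(\varphi(H)P_{ac}(H)\big)(n,m)=\frac1{2\pi}\sum_\pm\int_0^\pi\varphi(\lambda(\theta))\,\psi_\pm(\theta,n)\overline{\psi_\pm(\theta,m)}\,d\theta.
\end{equation}
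\item[\rm(ii)] $\sup_{n\in\Z}\|\psi_\pm(\cdot,n)\|_{\mcaA}<\infty$.
\end{itemize}
\end{theorem}

Part (i) is the usual eigenfunction expansion. Part (ii) rests on three observations.

\subsubsection{A regular reference operator}
The resolvent of $\Delta^2$ at the energy $\lambda(\theta)$ blows up like $\theta^{-3}$ at $\theta=0$ and like $(\pi-\theta)^{-1}$ at $\theta=\pi$. Cutting the lattice between $-1$ and $0$ is a finite rank perturbation, and it removes both singularities. The resolvent $G(\theta)$ of the decoupled operator $H_D$ is explicit, and it is of class $C^6$ between weighted spaces when $\beta>15$.

\subsubsection{Singularities are at worst poles}
The eigenfunctions are obtained by inverting $F(\theta)=I+(H-H_D)G(\theta)$. Since $H$ is self-adjoint, $\|F(\theta)^{-1}\|\lesssim|\theta-\theta_0|^{-4}$ along a complex ray issuing from any $\theta_0\in[0,\pi]$. The Taylor polynomial of $F$ inherits this bound, so its inverse has a pole of order at most four. This controls $F^{-1}$ on the real axis as well.

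\subsubsection{A square integrable function has no pole}
Taking $\varphi=1$ and $m=n$ in \eqref{expansion} gives Bessel's inequality
\begin{equation}\label{bessel}
\int_0^\pi|\psi_\pm(\theta,n)|^2\,d\theta\leq2\pi,\qquad n\in\Z.
\end{equation}
We use it twice. Summed over $n$ against a weight, it removes the poles of $\psi_\pm$, at the price of four derivatives. In the limit $|n|\to\infty$, it removes a simple pole from the amplitude of the outgoing wave, at the price of one more. The sixth derivative is left for the van der Corput lemma. These two steps replace all the cancellation identities of \cite{HY25}.

\smallskip
The individual tools are classical. Decoupling by a boundary condition is an old device of scattering theory \cite{DS76}, and our formula for $G$ is the Wiener--Hopf inversion of a Toeplitz matrix \cite{BS99}. Expansions such as \eqref{expansion} go back to Ikebe \cite{Ike60}; see also \cite{Agm75}. For compactly supported perturbations it is standard to combine the analytic Fredholm theorem with self-adjointness to bound a threshold singularity; see \cite{DZ19,CD23}. The closest precedent for our argument is \cite{EKT15}. There the bound $|T|\leq1$ on the transmission coefficient of $-\Delta+V$ limits the vanishing of the Wronskian, and the van der Corput lemma is applied to amplitudes in the Wiener algebra. The norm $\|\cdot\|_{\mcaA}$ is a variant of that idea.

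\subsection{Organization of the paper}
In Section \ref{sec:lap} we compute $G$ and invert $F$. In Section \ref{sec:main} we deduce Theorem \ref{main} from Theorem \ref{eigen}, which is proved in Section \ref{sec:eigen}. Besides basic spectral theory, we quote only the analytic Fredholm theorem, the van der Corput lemma and Fatou's theorem on Poisson integrals. Each is stated where it is used.

\section{Limiting absorption principle}\label{sec:lap}
Put $\sigma=\beta/2>15/2$. Let $X$ and $X^*$ be the Hilbert spaces of sequences with norms
$$\|f\|_X=\|\jb{\cdot}^{\sigma}f\|_{\ell^2},\qquad\|f\|_{X^*}=\|\jb{\cdot}^{-\sigma}f\|_{\ell^2}.$$
Then $X\subset\ell^1\subset\ell^2\subset X^*$, and $V$ belongs to the space $\B(X^*,X)$ of bounded operators from $X^*$ to $X$. We write $R(z)=(H-z)^{-1}$.

The parameter $\theta$ will range over the closed rectangle
$$\Omega=\{\theta\in\C:0\leq\operatorname{Re}\theta\leq\pi,\ 0\leq\operatorname{Im}\theta\leq1\}.$$
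A function with values in a Banach space is said to be of class $C^k(\Omega)$ if it is holomorphic in the interior of $\Omega$ and its derivatives of order at most $k$ extend continuously to $\Omega$.

\subsection{Decoupled resolvent}
Let $\Pi_+$ and $\Pi_-$ be the projections onto the sequences supported in $\{n\geq0\}$ and $\{n\leq-1\}$, and set
$$H_D=\Pi_+\Delta^2\Pi_++\Pi_-\Delta^2\Pi_-,\qquad W=H-H_D.$$
The matrix $W-V$ has finitely many nonzero entries, so $W\in\B(X^*,X)$.

For $\theta\in\Omega$ let $s=\sin\frac\theta2$ and
$$a=e^{i\theta},\qquad b=e^{-2\operatorname{arsinh}s}.$$
On $\Omega$ we have $\operatorname{Re}s\geq0$ and $|\operatorname{Im}s|\leq\sinh\frac12<1$. In the strip $|\operatorname{Im}s|<1$ the principal branch of $\operatorname{arsinh}s$ is holomorphic, and its real part has the sign of $\operatorname{Re}s$. Therefore $a$ and $b$ are holomorphic near $\Omega$, and $|a|,|b|\leq1$ on $\Omega$, with strict inequalities in the interior.

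Since $a+a^{-1}=2-4s^2$, $b+b^{-1}=2+4s^2$ and $\lambda(\theta)=16s^4$, we have the factorization
\begin{equation}\label{factor}
(2-x-x^{-1})^2-\lambda(\theta)=\frac{p(x^{-1})p(x)}{ab},\qquad p(x)=(1-ax)(1-bx).
\end{equation}
The Taylor coefficients of $1/p$ at $x=0$ are
$$h_j=\sum_{l=0}^ja^lb^{j-l},\qquad j\geq0.$$
Each of the $j+1$ terms is a product of $j$ factors of modulus at most one. By the Leibniz rule,
\begin{equation}\label{hbound}
|\partial_\theta^kh_j|\lesssim\jb{j}^{k+1},\qquad\theta\in\Omega,\quad0\leq k\leq6.
\end{equation}
Define the matrix $G(\theta)$ by
\begin{equation}\label{G}
G(\theta,n,m)=G(\theta,-1-n,-1-m)=ab\sum_{l=0}^{\min(n,m)}h_{n-l}h_{m-l},\qquad n,m\geq0,
\end{equation}
and $G(\theta,n,m)=0$ when $n$ and $m$ lie on different half-lines.

\begin{lemma}\label{lem:G}
In the interior of $\Omega$ we have $G(\theta)=(H_D-\lambda(\theta))^{-1}$. Moreover, $G$ is of class $C^6(\Omega)$ with values in the compact operators from $X$ to $X^*$.
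\end{lemma}

\begin{proof}
The reflection $n\mapsto-1-n$ exchanges the two blocks of $H_D$, so it is enough to consider $n,m\geq0$. Let $S$ be the right shift on $\ell^2(\{n\geq0\})$. Because $S^*S=I$, the operator $p(S^*)p(S)$ is the Toeplitz matrix with symbol $p(x^{-1})p(x)$. By \eqref{factor}, the block of $H_D-\lambda(\theta)$ on this half-line equals $(ab)^{-1}p(S^*)p(S)$. When $|a|,|b|<1$, its inverse is
$$ab\,p(S)^{-1}p(S^*)^{-1}=ab\sum_{j\geq0}h_jS^j\sum_{k\geq0}h_k(S^*)^k,$$
whose kernel is \eqref{G}.

For $0\leq m\leq n$ and $k\leq6$, \eqref{hbound} gives
$$|\partial_\theta^kG(\theta,n,m)|\lesssim\jb{n}^{k+1}\jb{m}^2\leq\jb{n}^7\jb{m}^7,\qquad\theta\in\Omega.$$
By symmetry the last bound holds, up to a constant, for all $n,m\in\Z$. Now $\sum_n\jb{n}^{14-2\sigma}<\infty$ because $\beta>15$. Hence the truncations of $G$ to $|n|,|m|\leq N$ converge to $G$ in the Hilbert--Schmidt norm of operators from $X$ to $X^*$, uniformly on $\Omega$ and together with six derivatives.
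\end{proof}

\subsection{Perturbed case}
By Lemma \ref{lem:G},
$$F(\theta)=I+WG(\theta)\in\B(X)$$
is of class $C^6(\Omega)$, and $F(\theta)-I$ is compact. We invert it by the following abstract lemma. The proof uses the analytic Fredholm theorem \cite[Theorem VI.14]{RS80}: if $T$ is holomorphic on a connected open set, $T-I$ is compact, and $T$ is invertible at one point, then $T$ is invertible off a discrete set and $T^{-1}$ is meromorphic.

\begin{lemma}\label{lem:pole}
Let $\mcaH$ be a Hilbert space, and let $F:\Omega\to\B(\mcaH)$ be of class $C^6(\Omega)$ with $F-I$ compact. Let $\theta_0\in[0,\pi]$. Suppose that for some $\omega$ with $|\omega|=1$ and all small $r>0$, the point $\theta_0+r\omega$ lies in $\Omega$, $F$ is invertible there, and
\begin{equation}\label{ray}
\|F(\theta_0+r\omega)^{-1}\|\lesssim r^{-4}.
\end{equation}
Then $\theta_0$ has a neighborhood $J$ in $[0,\pi]$ with the following properties.
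\begin{itemize}
\item[\rm(i)] $F(\theta)$ is invertible for $\theta\in J\setminus\{\theta_0\}$.
\item[\rm(ii)] If $f\in C^6(J;\mcaH)$ and $g=F^{-1}f$ belongs to $L^2(J;\mcaH)$, then $g$ extends to a function in $C^2(J;\mcaH)$.
\end{itemize}
\end{lemma}

\begin{proof}
Translate the variable so that $\theta_0=0$. Let $T$ be the Taylor polynomial of $F$ of degree four. Then $T-I$ is compact, and Taylor's formula on the convex set $\Omega$ reads
$$F(\theta)=T(\theta)+\theta^4E(\theta),\qquad E(\theta)=\frac16\int_0^1(1-\tau)^3\big(F^{(4)}(\tau\theta)-F^{(4)}(0)\big)\,d\tau.$$
Here $E$ is of class $C^2$ and $E(0)=0$.

On the ray $\theta=r\omega$ we have $T=F(I-\theta^4F^{-1}E)$, and $\theta^4F^{-1}E\to0$ as $r\to0$ by \eqref{ray}. So $T(r\omega)$ is invertible for small $r$, and $\|T(r\omega)^{-1}\|\lesssim r^{-4}$. By the analytic Fredholm theorem $T^{-1}$ is meromorphic on $\C$, and the bound on the ray shows that its pole at $0$, if any, has order at most four. Thus there is a disc $D$ centered at $0$ such that $T$ is invertible on $D\setminus\{0\}$ and
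$$A(\theta)=\theta^4T(\theta)^{-1}$$
is holomorphic on $D$. Choose a compact interval $J\subset D$, a neighborhood of $0$ in the translate of $[0,\pi]$, on which $\|AE\|\leq\frac12$. Then (i) follows from
$$F=T(I+AE).$$

For (ii), write $f=f_0+\theta^4f_1$, where $f_0$ is the Taylor polynomial of $f$ of degree three and $f_1\in C^2(J;\mcaH)$. The equation $Fg=f$ becomes
\begin{equation}\label{reduced}
(I+AE)g=T^{-1}f_0+Af_1.
\end{equation}
Since $g$ is square integrable on $J$, so is $T^{-1}f_0$. This function is meromorphic on $D$, with $0$ as its only possible pole. A pole is not square integrable on either side, so $T^{-1}f_0$ is holomorphic on $D$. The right-hand side of \eqref{reduced} and the operator $(I+AE)^{-1}$ are now both of class $C^2$ on $J$, and hence so is $g$.
\end{proof}

\begin{proposition}\label{prop:lap}
There is a finite set $Z\subset[0,\pi]$, containing $0$ and $\pi$, such that the following statements hold.
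\begin{itemize}
\item[\rm(i)] For $\theta\in[0,\pi]\setminus Z$, the operator $F(\theta)=I+WG(\theta)$ is invertible on $X$, and
$$\lim_{\varepsilon\downarrow0}R(\lambda(\theta)+i\varepsilon)=G(\theta)F(\theta)^{-1}\quad\text{in }\B(X,X^*).$$
\item[\rm(ii)] If $f\in C^6([0,\pi];X)$ and $F^{-1}f\in L^2([0,\pi];X)$, then $F^{-1}f$ extends to a function in $C^2([0,\pi];X)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\theta$ be an interior point of $\Omega$ with $z=\lambda(\theta)\notin\R$. On $\ell^2$, the operator $I+WG(\theta)=(H-z)G(\theta)$ has the inverse $(H_D-z)R(z)=I-WR(z)$. Both operators are also bounded on $X$. Therefore
\begin{equation}\label{resolvent}
R(z)=G(\theta)F(\theta)^{-1}\ \text{ on }X,\qquad\|F(\theta)^{-1}\|_{\B(X)}\lesssim1+|\operatorname{Im}z|^{-1}.
\end{equation}

Fix $\theta_0\in[0,\pi]$. Then $\lambda(\theta_0+\zeta)=\lambda(\theta_0)+c\zeta^j+O(\zeta^{j+1})$ with $c$ real and nonzero, where $j=4$ if $\theta_0=0$, $j=2$ if $\theta_0=\pi$, and $j=1$ otherwise. Take $\omega=e^{i\pi/8}$ if $\theta_0<\pi$, and $\omega=e^{7i\pi/8}$ if $\theta_0=\pi$. The ray $\theta_0+r\omega$ enters the interior of $\Omega$, and $\omega^j\notin\R$. So for small $r>0$,
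$$|\operatorname{Im}\lambda(\theta_0+r\omega)|\gtrsim r^j\geq r^4,$$
and \eqref{resolvent} gives \eqref{ray}. Thus Lemma \ref{lem:pole} applies at every $\theta_0$. Covering $[0,\pi]$ by finitely many of the neighborhoods $J$, we obtain (ii) and the invertibility of $F$ off a finite set $Z$, to which we add $0$ and $\pi$.

Finally let $\theta\in[0,\pi]\setminus Z$. Since $\lambda'(\theta)>0$, the inverse function theorem gives $\lambda(\theta)+i\varepsilon=\lambda(\theta_\varepsilon)$ for small $\varepsilon>0$, with $\theta_\varepsilon$ in the interior of $\Omega$ and $\theta_\varepsilon\to\theta$. The limit in (i) follows from \eqref{resolvent} and the continuity of $G$ and $F$.
\end{proof}

\section{Proof of main Theorem \ref{main}}\label{sec:main}
In this section we assume Theorem \ref{eigen}. Recall the van der Corput lemma \cite[pp.~332--334]{Ste93}: if $\Phi$ is real and smooth, and $|\Phi^{(j)}|\geq c>0$ on a compact interval $J$ for some $j\geq2$, then
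$$\Big|\int_Je^{-it\Phi(\theta)}u(\theta)\,d\theta\Big|\leq C_j(c|t|)^{-\frac1j}\big(\|u\|_{L^\infty(J)}+\|u'\|_{L^1(J)}\big),\qquad u\in C^1(J).$$

\begin{lemma}\label{lem:vdc}
Let $\Phi_4(\theta)=\lambda(\theta)$ and $\Phi_3(\theta)=\sqrt{\lambda(\theta)}=2-2\cos\theta$. For $\kappa\in\{3,4\}$ and $t\neq0$,
$$\Big|\int_0^\pi e^{-it\Phi_\kappa(\theta)}u(\theta)\,d\theta\Big|\lesssim|t|^{-\frac1\kappa}\|u\|_{\mcaA}.$$
\end{lemma}

\begin{proof}
The bound is trivial for $|t|\leq1$, so let $|t|>1$. On $[0,\pi]$, the function $\Phi_4''=8(1-\cos\theta)(1+2\cos\theta)$ vanishes only at $0$ and $\frac{2\pi}3$, where $\Phi_4^{(4)}$ equals $24$ and $-12$. The function $\Phi_3''=2\cos\theta$ vanishes only at $\frac\pi2$, where $\Phi_3'''=-2$. Hence $[0,\pi]$ is a finite union of intervals on each of which $|\Phi_\kappa''|$ or $|\Phi_\kappa^{(\kappa)}|$ has a positive lower bound. These derivatives do not change when $\Phi_\kappa$ is replaced by $\Phi_\kappa-k\theta/t$. So the van der Corput lemma applies to each term of a representation $u=\sum_je^{ik_j\theta}u_j$, with a constant independent of $k_j$. Sum over $j$ and take the infimum.
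\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{eigen}(ii) and \eqref{algebra}, the products $\psi_\pm(\cdot,n)\overline{\psi_\pm(\cdot,m)}$ are bounded in $\|\cdot\|_{\mcaA}$ uniformly in $n$ and $m$. The $\ell^1\to\ell^\infty$ norm of an operator is the supremum of the modulus of its kernel. Hence \eqref{expansion} and Lemma \ref{lem:vdc} give \eqref{decay1}, and also
$$\|e^{-it\sqrt H}P_{ac}(H)\|_{\ell^1\to\ell^\infty}\lesssim|t|^{-\frac13},\qquad t\neq0.$$
This proves the estimate for the cosine. The estimate for the sine follows from
$$\frac{\sin(t\sqrt H)}{t\sqrt H}P_{ac}(H)=\int_0^1\cos(\tau t\sqrt H)P_{ac}(H)\,d\tau$$
and $\int_0^1|\tau t|^{-1/3}d\tau=\frac32|t|^{-1/3}$.
\end{proof}

\section{Proof of Theorem \ref{eigen}}\label{sec:eigen}
Since $\sum_n\jb{n}^{12-2\sigma}<\infty$, the map $\xi\mapsto e_\xi$ is of class $C^6$ from $\R$ to $X^*$. Hence $\xi\mapsto Ve_\xi$ is of class $C^6$ with values in $X$. For $\theta\in[0,\pi]\setminus Z$ we define
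\begin{equation}\label{psi}
g_\pm(\theta)=F(\theta)^{-1}Ve_{\pm\theta}\in X,\qquad\psi_\pm(\theta)=e_{\pm\theta}-G(\theta)g_\pm(\theta)\in X^*.
\end{equation}
By Proposition \ref{prop:lap}(i), these are the Lippmann--Schwinger eigenfunctions
$$\psi_\pm(\theta)=e_{\pm\theta}-R(\lambda(\theta)+i0)Ve_{\pm\theta}.$$
Their values on the finite set $Z$ do not affect \eqref{expansion}, and will be defined by continuity below.

\subsection{The eigenfunction expansion}
We prove part (i). Let $\nu_{nm}$ be the complex spectral measure defined by $\varphi(H)(n,m)=\int\varphi\,d\nu_{nm}$. Its absolutely continuous part represents $\varphi(H)P_{ac}(H)$ and is carried by $[0,16]$. By Fatou's theorem (see \cite[Section 3.4]{Tes14}), the Poisson integral of a complex measure converges almost everywhere to the density of its absolutely continuous part. For $\nu_{nm}$, this says that the density at almost every $x$ is
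\begin{equation}\label{fatou}
\rho_{nm}(x)=\lim_{\varepsilon\downarrow0}\frac\varepsilon\pi\jb{R(\bar z)\delta_m,R(\bar z)\delta_n},\qquad z=x+i\varepsilon.
\end{equation}

We have $R(\bar z)\delta_n=(\Delta^2-\bar z)^{-1}q_n$, where $q_n=\delta_n-VR(\bar z)\delta_n\in\ell^1$. Moreover,
$$\jb{e_\xi,q_n}=\big(e_\xi-R(z)Ve_\xi\big)(n)=:\Psi_z(\xi,n).$$
So Parseval's identity gives
\begin{equation}\label{parseval}
\frac\varepsilon\pi\jb{R(\bar z)\delta_m,R(\bar z)\delta_n}=\frac1{2\pi}\int_{-\pi}^\pi\frac{\varepsilon/\pi}{(\lambda(\xi)-x)^2+\varepsilon^2}\,\Psi_z(\xi,n)\overline{\Psi_z(\xi,m)}\,d\xi.
\end{equation}

Let $x=\lambda(\theta)$ with $\theta\in[0,\pi]\setminus Z$, and let $\varepsilon\downarrow0$. By Proposition \ref{prop:lap}(i), $\Psi_z(\xi,n)$ converges uniformly in $\xi$ to a continuous function, which equals $\psi_\pm(\theta,n)$ at $\xi=\pm\theta$. The even function $\lambda(\xi)$ takes the value $x$ only at $\xi=\pm\theta$, and $\lambda'(\theta)>0$. Changing variables near these two points, we see that the Poisson kernel in \eqref{parseval} converges weakly to two point masses at $\pm\theta$, each of weight $1/\lambda'(\theta)$. Hence, for almost every $\theta$,
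$$\rho_{nm}(\lambda(\theta))\,\lambda'(\theta)=\frac1{2\pi}\sum_\pm\psi_\pm(\theta,n)\overline{\psi_\pm(\theta,m)}.$$
The substitution $x=\lambda(\theta)$ in $\int_0^{16}\varphi\rho_{nm}\,dx$ yields \eqref{expansion}. In particular, Bessel's inequality \eqref{bessel} holds.

\subsection{The uniform bound}
We prove part (ii). Fix one of the two signs, and write $\psi$, $g$, $e$ for $\psi_\pm$, $g_\pm$, $e_{\pm\theta}$. From now on $\theta$ is real, and all function spaces are taken on $[0,\pi]$.

\smallskip
\noindent\textbf{Step 1. The function $g$ is of class $C^2$.}
By \eqref{bessel},
$$\int_0^\pi\|\psi(\theta)\|_{X^*}^2\,d\theta\leq2\pi\sum_n\jb{n}^{-2\sigma}<\infty.$$
By \eqref{psi}, $g=Ve-WGg=Ve+W(\psi-e)$, so $g\in L^2([0,\pi];X)$. Proposition \ref{prop:lap}(ii) now shows that $g$ extends to a function in $C^2([0,\pi];X)$. We extend $\psi$ accordingly by \eqref{psi}, and note that
\begin{equation}\label{gbound}
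\|g(\cdot,m)\|_{C^2}\lesssim\jb{m}^{-\sigma},\qquad m\in\Z.
\end{equation}

\smallskip
\noindent\textbf{Step 2. Reduction to one term.}
Let $n\geq0$, and put $h_j=0$ for $j<0$. By \eqref{G},
$$(Gg)(n)=\sum_{l\geq0}h_{n-l}\,y_l,\qquad y_l=ab\sum_{m\geq l}h_{m-l}\,g(\cdot,m).$$
From \eqref{hbound}, \eqref{gbound} and $\sigma>6$ we get
\begin{equation}\label{ybound}
\sum_{l\geq0}\jb{l}\|y_l\|_{C^2}\lesssim\sum_{m\geq0}\sum_{l=0}^m\jb{l}\jb{m}^{3-\sigma}\lesssim\sum_{m\geq0}\jb{m}^{5-\sigma}<\infty.
\end{equation}
Thus $Y=\sum_{l\geq0}y_l$ is of class $C^2$, and
\begin{equation}\label{split}
\psi(\cdot,n)+h_nY=e^{\pm in\theta}+\sum_{l\geq1}(h_n-h_{n-l})\,y_l.
\end{equation}

On $[0,\pi]$ the function $b$ is positive and decreasing, with $b(0)=1$. So $b^j$ has total variation at most one, and
\begin{equation}\label{powers}
\|a^j\|_{\mcaA}\leq1,\qquad\|b^j\|_{\mcaA}\leq2,\qquad j\geq0.
\end{equation}
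Since $|a|=1>b$ for $\theta>0$, the difference $a-b=(1+i)\theta+O(\theta^2)$ has just one zero on $[0,\pi]$, a simple one at $\theta=0$. For $j\geq0$ we have
\begin{equation}\label{hformula}
h_j=\frac{a^{j+1}-b^{j+1}}{a-b},\qquad h_j-h_{j-1}=\frac{a-1}{a-b}\,a^j+\frac{1-b}{a-b}\,b^j.
\end{equation}
The two coefficients in the second formula are smooth on $[0,\pi]$, because $a(0)=b(0)=1$. By \eqref{powers}, $\|h_j-h_{j-1}\|_{\mcaA}\lesssim1$ for all $j\in\Z$, and therefore $\|h_n-h_{n-l}\|_{\mcaA}\lesssim l$. Together with \eqref{ybound} and \eqref{split}, this gives
\begin{equation}\label{almost}
\sup_{n\geq0}\|\psi(\cdot,n)+h_nY\|_{\mcaA}<\infty.
\end{equation}

\smallskip
\noindent\textbf{Step 3. The term $h_nY$.}
By \eqref{almost} and \eqref{bessel}, the functions $h_nY$ are bounded in $L^2$ uniformly in $n$. For each $\theta>0$, \eqref{hformula} shows that $|h_n|\to|a-b|^{-1}$ as $n\to\infty$. By Fatou's lemma, $Y/(a-b)\in L^2$, and this forces $Y(0)=0$. As $Y\in C^2$, the function
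$$\frac{Y(\theta)}{a-b}=\frac{\theta}{a-b}\int_0^1Y'(\tau\theta)\,d\tau$$
is of class $C^1$. Hence, by \eqref{powers} and \eqref{hformula},
$$\|h_nY\|_{\mcaA}\leq3\,\Big\|\frac{Y}{a-b}\Big\|_{\mcaA}<\infty,\qquad n\geq0.$$
With \eqref{almost}, this proves $\sup_{n\geq0}\|\psi(\cdot,n)\|_{\mcaA}<\infty$.

For $n\leq-1$, \eqref{G} gives $(Gg)(n)=(G\tilde g)(-1-n)$, where $\tilde g(\theta,m)=g(\theta,-1-m)$ also satisfies \eqref{gbound}. Steps 2 and 3 then apply with $g$ replaced by $\tilde g$ and $h_n$ by $h_{-1-n}$. This completes the proof of Theorem \ref{eigen}, and with it the proof of Theorem \ref{main}.\qed

\end{document}
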